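\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dint}{\,\mathrm{d}}

\title{The Minimax Bias of Online Tampering\\ and Resetting Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded function is evaluated on a random sequence, and an attacker who controls each element with independent probability $p$ tries to raise its expected value. The largest increase that can be guaranteed for all sequences and functions is determined exactly, which answers a question stated by Mahloujifar, Diochnos and Mahmoody. Two attack models are treated: tampering, in which the element is chosen freely, and resetting, in which it can only be redrawn once. First, a class of potential functions is introduced, each of which bounds the value of the optimal attack from below. Second, sequences are constructed on which these bounds are approached. For tampering, this gives an explicit solution for every distribution of the output. For both models, it gives an explicit solution for every mean and variance. The optimal bias is then shown to be attainable, to any given accuracy, by black-box attacks with polynomially many queries. Numerical examples compare the exact values with the earlier bounds.
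\end{abstract}

\section{Introduction}
\label{sec:introduction}

Cryptographic algorithms, randomness beacons and learning algorithms all consume random input one block at a time, and their guarantees assume that the blocks are drawn as prescribed. Santha and Vazirani \cite{SV} showed that a slight adaptive influence on every input bit suffices to bias any output bit. Austrin, Chung, Mahmoody, Pass and Seth \cite{ACMPS} introduced a computational version of this threat, known as \emph{$p$-tampering}, in which an online attacker gets to set each bit with independent probability $p$. Mahloujifar and Mahmoody \cite{MM} extended the model from bits to blocks over arbitrary alphabets. If the blocks are training examples, it becomes Valiant's malicious noise \cite{Valiant} restricted to correctly labeled data.

The attacks in these works rest on one task. Given a function $f$ of the blocks, with values in $[0,1]$, mean $\mu$ and variance $\sigma^2$, the attacker has to raise the expected value of $f$. The increase is called the \emph{bias}. Depending on the application, $f$ is an extracted bit, the success probability of a distinguisher, or the loss of a trained hypothesis. Mahloujifar, Diochnos and Mahmoody \cite[Section~1]{MDM} single out the following question: ``What is the maximum possible bias of real-valued functions through $p$-tampering attacks?'' They study it together with its analogue for \emph{$p$-resetting}, where the attacker may only discard a block and draw it once more. The latter model is due to Bentov, Gabizon and Zuckerman \cite{BGZ}, who used it to describe miners that withhold blocks from a blockchain.

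In what follows, the question is answered for both models. The results are stated in terms of the largest expected output that an attacker can guarantee, called the minimax value.
\begin{itemize}
\item For tampering, the minimax value is found for \emph{every distribution} of $f$. If $f$ takes $m$ values, it is computed by at most $m-1$ elementary merging steps.
\item If only $\mu$ and $\sigma^2$ are prescribed, the minimax value for tampering with $p \geq 1/2$ is $\mu^{1-2p}(\mu^2+\sigma^2)^p$. For $p \leq 1/2$ it is the root $v \in (\mu,1)$ of
\[
\beta(v) + \bigl(\mu(1-\mu)-\sigma^2\bigr)\,\frac{v-\beta(v)}{v(1-v)} = \mu, \qquad \beta(v) = v^{1/(1-p)}.
\]
\item For resetting, the same equation holds for all $p$, with
\[
\beta(v) = \int_0^1 \frac{v u^p}{1-v+vu^p} \dint u .
\]
This is new even if $f$ is a fair bit.
\item All of these values are approached by attacks that only sample blocks and evaluate $f$, and do so polynomially often. They cannot be improved by unbounded attackers, even for independent and identically distributed blocks.
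\end{itemize}

Earlier bounds on the bias are of two kinds. Those of the first kind are proportional to the variance. The efficient attack in the full version of \cite{MM} has bias $p\sigma^2/(3+5p)$, and the resetting attack in \cite{BGZ} has bias $p/12$ for a fair bit. The best bounds of this kind are those of \cite[Theorem~1]{MDM}, where efficient attacks are shown to approach the expected outputs
\begin{equation}
\mu + \frac{p\sigma^2}{1-p+p\mu} \quad \text{(tampering)}, \qquad \mu + \frac{p\sigma^2}{1+p\mu} \quad \text{(resetting)}.
\label{eq:mdm}
\end{equation}
Conversely, \cite{MM} contains examples in which the bias is, to first order in $p$, at most $p\sigma^2 \ln(1/\mu)/(1-\mu)$. This identifies the best universal constant in a bound of the form $c\,p\sigma^2$, but it matches \eqref{eq:mdm} only as $\mu \to 1$.

A bound of the second kind is due to Mahloujifar, Mahmoody and Mohammed \cite{MMM}. Building on the coin-flipping attack of Haitner and Omri \cite{HO}, they show that tampering by rejection sampling approaches
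\begin{equation}
\mu^{-p}\, E\bigl[f^{1+p}\bigr],
\label{eq:mmm}
\end{equation}
even if the controlled positions are dependent. For Boolean functions this equals $\mu^{1-p}$ and is optimal. It is shown below that \eqref{eq:mmm} is never optimal once $f$ takes two different nonzero values.

Sharp results are available in some neighboring models, for instance, for bits extracted from Santha--Vazirani sources \cite{BEG} and for coin tossing with a single restart in total \cite{KMM}. For the two models considered here, the exact value appears to have been known only for tampering with two-valued functions. The proofs below follow the classical method of certifying a sharp inequality by an excessive function \cite{DS,Burkholder}, and potential functions were already used to analyze particular attacks in \cite{ACMPS,MM}. The new ingredients are the optimal potentials and the processes that match them.

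Section~\ref{sec:formulation} states the problem, and Section~\ref{sec:attacks} recalls the optimal attack on a given process. Potential functions are introduced in Section~\ref{sec:potentials} and the extremal processes in Section~\ref{sec:schemes}. Section~\ref{sec:main} contains the main theorems, which are discussed in Section~\ref{sec:discussion} and illustrated in Section~\ref{sec:examples}. The longer proofs are collected in the appendices.

\section{Notation and Problem Formulation}
\label{sec:formulation}

\subsection{Notation}

Throughout, $p \in (0,1)$ is fixed and
\[
q = \frac{1}{1-p}.
\]
Unless stated otherwise, random variables take finitely many values. The largest value that $Y$ takes with positive probability is written $\max Y$. The point mass at $x$ is $\delta_x$, the positive part of $x$ is $x^+$, and the right derivative of a function $U$ is $U'_+$.

\subsection{Underlying stochastic process}

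A \emph{scheme} consists of a random sequence $(X_1,\ldots,X_n)$ of blocks from a finite alphabet and an output $f = f(X_1,\ldots,X_n) \in [0,1]$. The length, the alphabet and the joint distribution are arbitrary. A \emph{history} $h$ is a prefix that has positive probability, $P_h$ is the conditional distribution of the next block, and $hx$ is the history $h$ extended by $x$. The distribution $\nu$ of $f$ in the absence of an attacker is the \emph{output law}. Unless an attack is mentioned, expected values refer to this undisturbed process.

\subsection{Attack models}

The blocks are generated in order. After the history $h$, a block $X \sim P_h$ is drawn. With probability $1-p$ it is appended to $h$. With probability $p$, independently of everything else, it is first shown to the attacker, whose options depend on the model \cite[Definition~5]{MDM}.
\begin{description}
\item[Tampering:] The attacker appends any symbol in the support of $P_h$.
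\item[Resetting:] The attacker either appends $X$ or discards it. In the second case a fresh sample from $P_h$ is appended, whatever its value.
\end{description}
The attacker may use the entire past, but knows nothing about future draws or future opportunities. The two models are indicated by the subscripts $\T$ and $\R$. A statement without a subscript applies to both.

\subsection{Performance metrics and problem formulation}

The \emph{value} $V$ of a scheme is the largest expected output that any attacker can achieve against it. The minimax values for a given output law and for given moments are
\begin{align}
M(\nu) &= \inf \{\, V : \text{the scheme has output law } \nu \,\}, \\
M(\mu,\sigma^2) &= \inf \{\, V : \text{the output has mean } \mu \text{ and variance } \sigma^2 \,\}.
\end{align}
Thus $M-\mu$ is the largest bias that can be guaranteed against all schemes in the respective class. Constant outputs cannot be biased, so it is assumed that $0 < \sigma^2 \leq \mu(1-\mu)$ whenever moments are prescribed.

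\section{Optimal Attacks}
\label{sec:attacks}

Let the scheme be fixed, and let $V(h)$ be the largest expected output that can be reached from the history $h$. A tampering attacker does best by appending a symbol $x$ that maximizes $V(hx)$. A resetting attacker does best by discarding $x$ if $V(hx)$ is below its mean. Backward induction therefore gives $V(h) = f(h)$ for complete histories and
\begin{equation}
V(h) = \rho\bigl(V(hX)\bigr), \qquad X \sim P_h,
\label{eq:bellman}
\end{equation}
for all others, where
\begin{align}
\rho_\T(Y) &= (1-p)E[Y] + p \max Y, \\
\rho_\R(Y) &= (1-p)E[Y] + pE\bigl[\max\{Y,E[Y]\}\bigr] = E[Y] + pE\bigl[(Y-E[Y])^+\bigr].
\end{align}
The value of the scheme is $V = V(\emptyset)$. Recursions of this form are also known as nested risk measures \cite{Ruszczynski}. Both functionals are monotone in $Y$, depend only on its law, and satisfy
\begin{equation}
E[Y] \leq \rho(Y) \leq \max Y, \qquad \rho(a+bY) = a + b\rho(Y) \quad \text{for } b \geq 0.
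\label{eq:rho}
\end{equation}

Two ways of composing schemes are used repeatedly. In both, branches of unequal length are padded with constant blocks.
\begin{description}
\item[Mixing:] An initial block selects one of several schemes. The resulting value is $\rho$ applied to their values, and hence is at most the largest of them.
\item[Grafting:] Whenever a scheme ends with output $b$, a second scheme with value at most $b+\xi$ is run and its output is used instead. For $\xi \geq 0$, this raises the value by at most $\xi$.
\end{description}

The minimax values do not change if the blocks are required to be independent and identically distributed. Given any scheme, let each new block be a table $(Z_h)_h$ with independent entries $Z_h \sim P_h$, and at each step read only the entry that belongs to the current history. This preserves both the output law and the recursion \eqref{eq:bellman}.

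\section{Potential Functions and Their Properties}
\label{sec:potentials}

The recursion \eqref{eq:bellman} depends on the whole tree of histories. The following notion turns it into a bound that involves the output law only.

\begin{definition}
A continuous, strictly increasing function $U$ on a compact interval $I \subset [0,1]$ is a \emph{potential} if
\begin{equation}
E[U(Y)] \leq U(\rho(Y))
\label{eq:potential}
\end{equation}
for every random variable $Y$ with finitely many values in $I$.
\end{definition}

\begin{lemma}
\label{lm:score}
Let $U$ be a potential on $I$, let $f$ take values in $I$, and define the \emph{score} of a history by $\Phi(h) = U^{-1}\bigl(E[U(f) \mid h]\bigr)$. Then $\Phi(h) \leq \rho(\Phi(hX))$ for every incomplete history, and
\begin{equation}
V \geq U^{-1}\bigl(E[U(f)]\bigr).
\label{eq:lower}
\end{equation}
\end{lemma}

Indeed, $U(\Phi(h)) = E[U(\Phi(hX))] \leq U(\rho(\Phi(hX)))$. Since $\Phi = V$ on complete histories and $\rho$ is monotone, $\Phi \leq V$ follows by backward induction. The next two lemmas reduce \eqref{eq:potential} to conditions on the slope of $U$.

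\begin{lemma}
\label{lm:tampering}
Let $U$ be Lipschitz and strictly increasing on $I$. Suppose that for almost every $x \in I$ and all $y \in I$ with $y<x$
\begin{equation}
U'(x) \leq q\, \frac{U(x)-U(y)}{x-y}.
\label{eq:slope_T}
\end{equation}
Then $U$ is a potential for tampering.
\end{lemma}

\begin{lemma}
\label{lm:resetting}
Let $U$ be continuous, convex and strictly increasing on $[0,1]$, with $U(0)=0$ and $U(1)=1$. Suppose that for all $x \in (0,1)$
\begin{equation}
x-U(x) \leq p\,x(1-x)\,U'_+(x).
\label{eq:slope_R}
\end{equation}
Then $U$ is a potential for resetting.
\end{lemma}

Both are proven in Appendix~\ref{apd:criteria}. Lemma~\ref{lm:tampering} does not require convexity. This matters, because the optimal potential for a general output law is not convex.

\section{Least Favorable Schemes}
\label{sec:schemes}

Upper bounds on $M$ require schemes that are unfavorable to the attacker. They are assembled from schemes with two outputs, which are described by the functions
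\begin{equation}
\beta_\T(v) = v^q, \qquad \beta_\R(v) = \int_0^1 \frac{v u^p}{1-v+vu^p} \dint u, \qquad v \in [0,1].
\label{eq:beta}
\end{equation}

\begin{lemma}
\label{lm:boolean}
In both models, $\beta$ is a convex, increasing bijection of $[0,1]$, and $\beta(v)<v$ for $v \in (0,1)$. On this interval,
\begin{equation}
v-\beta_\R(v) = p\,v(1-v)\,\beta_\R'(v).
\label{eq:ode}
\end{equation}
For every $v \in (0,1)$ and $\xi>0$ there is a scheme with outputs in $\{0,1\}$, mean $\beta(v)$ and value at most $v+\xi$.
\end{lemma}

The proof is given in Appendix~\ref{apd:boolean}. For tampering, the scheme is the familiar conjunction of many strongly biased bits. For resetting, each step has three outcomes: the scheme stops with output $0$, stops with output $1$, or continues with slightly worse odds.

After rescaling, Lemma~\ref{lm:boolean} shows that a suitable lottery between a low and a high output is worth no more to the attacker than a certain constant in between. For tampering, this observation can be iterated.

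\begin{definition}
\label{def:merge}
Let $\nu = \sum_{j=1}^m w_j\delta_{x_j}$, with $m \geq 2$, $x_1<\dots<x_m$ and all $w_j>0$. Put
\begin{equation}
b = \max\left\{ x_{m-1},\; x_1+(x_m-x_1)\Bigl(\frac{w_m}{w_1+w_m}\Bigr)^{1-p} \right\}, \qquad
t = w_m\left[\Bigl(\frac{x_m-x_1}{b-x_1}\Bigr)^{q}-1\right].
\label{eq:merge}
\end{equation}
The \emph{merged law} is $\nu' = \nu - t\delta_{x_1} - w_m\delta_{x_m} + (t+w_m)\delta_b$.
\end{definition}

In words, the highest atom absorbs mass from the lowest atom and moves down as it does so. It stops when the lowest atom is used up or the second highest atom is reached. One has $x_1<b<x_m$ and $0<t\leq w_1$, and $b$ is the largest atom of $\nu'$. Moreover, $t=w_1$ or $b=x_{m-1}$, so that $\nu'$ has fewer atoms than $\nu$. After at most $m-1$ merging steps a point mass remains. Its location is denoted by $v(\nu)$, with $v(\delta_x)=x$.

\section{The Minimax Bias}
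\label{sec:main}

The lower bounds of Section~\ref{sec:potentials} meet the upper bounds obtained from Section~\ref{sec:schemes}. The first two theorems give the resulting values explicitly. The other two show that potentials always suffice and that each of them yields an efficient attack.

\begin{theorem}
\label{th:law}
For every finitely supported law $\nu$ on $[0,1]$,
\[
M_\T(\nu) = v(\nu).
\]
\end{theorem}

\begin{theorem}
\label{th:moments}
Let $0<\sigma^2\leq\mu(1-\mu)$, and let $\beta$ be as in \eqref{eq:beta}.
\begin{enumerate}
\item For resetting, and for tampering with $p \leq 1/2$, the value $M(\mu,\sigma^2)$ is the unique solution $v \in (\mu,1)$ of
\begin{equation}
\beta(v) + \bigl(\mu(1-\mu)-\sigma^2\bigr)\,\frac{v-\beta(v)}{v(1-v)} = \mu.
\label{eq:main}
\end{equation}
\item For tampering with $p \geq 1/2$,
\begin{equation}
M_\T(\mu,\sigma^2) = \mu^{1-2p}\,(\mu^2+\sigma^2)^p.
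\label{eq:large_p}
\end{equation}
\end{enumerate}
In particular, the minimax value for Boolean functions with mean $\mu$ is $\beta^{-1}(\mu)$.
\end{theorem}

\begin{theorem}
\label{th:duality}
In both models, and for every finitely supported law $\nu$ on $[0,1]$ with at least two atoms,
\begin{equation}
M(\nu) = \sup_U\; U^{-1}\Bigl(\int U \dint\nu\Bigr).
\label{eq:duality}
\end{equation}
The supremum is over the potentials on the convex hull of the support of $\nu$ whose difference quotients are bounded away from zero.
\end{theorem}

In the last theorem, a \emph{query} is either a sample from $P_h$, for a history $h$ of the attacker's choice, or an evaluation of $f$.

\begin{theorem}
\label{th:attack}
Let $U \colon I \to [0,1]$ be a potential, let $\xi \in (0,1)$, and put $\eta = \xi/(5n)$. Let $\gamma \in (0,1]$ be such that $U(y)-U(x) \geq \gamma$ whenever $y-x \geq \eta$. In the respective model there is an attack that makes $O(n^2\gamma^{-4}\eta^{-5})$ queries and, against every scheme of length $n$ with outputs in $I$, achieves an expected output of at least
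\[
U^{-1}\bigl(E[U(f)]\bigr)-\xi.
\]
\end{theorem}

\begin{corollary}
\label{col:efficient}
In both models, an expected output of at least $M(\mu,\sigma^2)-\xi$ is achieved with a number of queries bounded by a polynomial in $n/\xi$ that depends only on $p$. The attacker does not need to know $\mu$ or $\sigma^2$. For given $\nu$ and $\xi$, an expected output of at least $M(\nu)-\xi$ is achieved with a number of queries polynomial in $n$.
\end{corollary}

The proofs are given in Appendices~\ref{apd:law} to \ref{apd:attack}.

\section{Discussion}
\label{sec:discussion}

\subsection{Relation to the known bounds}

By Lemma~\ref{lm:tampering}, $U(x)=x^q$ is a potential for tampering. Together with H\"older's inequality, applied to the product $f^p \cdot f$, this gives
\begin{equation}
\mu^{-p}E\bigl[f^{1+p}\bigr] \leq E[f^q]^{1/q} \leq M_\T(\nu).
\label{eq:chain}
\end{equation}
The first inequality is strict unless $f^q$ is proportional to $f$. Hence \eqref{eq:mmm} is optimal precisely for multiples of Boolean functions.

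For fixed moments and $p \to 0$, expanding \eqref{eq:main} yields
\[
M_\T(\mu,\sigma^2)-\mu = \frac{\ln(1/\mu)}{1-\mu}\,p\sigma^2 + O(p^2).
\]
The coefficient in the examples of \cite{MM} is therefore the correct one at every variance. It exceeds the coefficient in \eqref{eq:mdm} by a factor that is unbounded as $\mu \to 0$. In poisoning attacks, this is the case of a learner with a small initial loss. For resetting, \eqref{eq:mdm} has the correct first-order term, and the improvement appears at larger $p$.

\subsection{Structure of the optimal schemes and attacks}

The schemes that approach $M_\T(\nu)$ undo the merging steps in reverse order. As long as such a scheme has not stopped, its value creeps upward. It stops either at its current value or at a low output, and the low outputs are released in decreasing order. This pattern resembles Perkins's solution of the Skorokhod embedding problem \cite{Perkins}. Under moment constraints, at most three outputs are needed: the extremal law in the first part of Theorem~\ref{th:moments} is supported on $\{0,v,1\}$.

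Like the attacks in \cite{HO,MDM,MMM}, those of Theorem~\ref{th:attack} rate a history by sampling random continuations. They average $U(f)$ instead of $f$, transform the average back by $U^{-1}$, and act greedily on the result. Apart from the queries, their work consists of arithmetic and of evaluating $U$ and its inverse. The potentials behind Theorems~\ref{th:law} and \ref{th:moments} are explicit.

\subsection{Scope}

The minimax values are infima over all lengths, and the optimum for a fixed $n$ is not determined here. For resetting with a general prescribed law, only the variational formula \eqref{eq:duality} is obtained.

The recursion \eqref{eq:bellman} also relies on the controlled positions being independent. In the model of \cite{MMM}, they form an arbitrary random set $S$ that contains each position with probability $p$. The middle term of \eqref{eq:chain} can still be reached there, by running the rejection sampling argument of \cite{MMM} with $f^q$ in place of $f$. To see this, put $a_i = E[f^q \mid X_1,\ldots,X_i]$ and reweight each controlled block by $a_i/a_{i-1}$. By Jensen's inequality, the probability of a sequence with $f>0$ is multiplied by
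\[
E_S\Bigl[\prod_{i \in S} \frac{a_i}{a_{i-1}}\Bigr] \geq \prod_{i=1}^n \Bigl(\frac{a_i}{a_{i-1}}\Bigr)^p = \Bigl(\frac{f^q}{a_0}\Bigr)^p .
\]
Since $1+pq=q$, the expected output is at least $a_0^{1-p} = E[f^q]^{1/q}$. The proof of \eqref{eq:large_p} uses no other lower bound, so that formula is also the worst-case value for dependent positions. The corresponding problems for $p<1/2$ and for a prescribed law remain open.

\section{Examples and Numerical Results}
\label{sec:examples}

\subsection{Tampering}

Let $p=1/2$, and let $\nu$ be uniform on $\{0,1/2,1\}$. The first merging step replaces the atoms at $0$ and $1$ by an atom of mass $2/3$ at $1/\sqrt2$. The second gives
\[
M_\T(\nu) = \frac12+\Bigl(\frac{1}{\sqrt2}-\frac12\Bigr)\sqrt{\frac23} \approx 0.669 .
\]
The potential $x^q$ certifies only $\sqrt{5/12} \approx 0.645$, and drawing the output in a single step has value $0.75$.

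Next, let $p=1/3$, $\mu=1/2$ and $\sigma^2=1/8$. With $s=\sqrt v$, equation \eqref{eq:main} reads $s^3+1/(8+8s)=1/2$, so that $v \approx 0.569$. The extremal law has masses of about $0.28$, $0.51$ and $0.21$ at $0$, $v$ and $1$.

\subsection{Resetting a fair bit}

A fair bit that is drawn in a single step has value $1/2+p/4$. Spreading the decision over many steps gives the attacker more opportunities, yet it can lower the value. For $p=1/2$ and $c=(1-v)/v$, one finds $\beta_\R(v) = 1-2c+2c^2\ln(1+1/c)$, and the minimax value is about $0.619$ instead of $0.625$. As $p \to 1$, the function $\beta_\R(v)$ tends to $1+c\ln(1-v)$, and the minimax value tends to about $0.715$ instead of $0.75$. Table~\ref{table} collects the examples.

\begin{table}[ht]
\centering
\begin{tabular}{lllccc}
\toprule
Model & $p$ & Output & Bound \eqref{eq:mdm} & Bound \eqref{eq:mmm} & Minimax value \\
\midrule
Tampering & $1/2$ & uniform on $\{0,\frac12,1\}$ & 0.611 & 0.638 & 0.669 \\
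Tampering & $1/3$ & $\mu=\frac12$, $\sigma^2=\frac18$ & 0.550 & -- & 0.569 \\
Resetting & $1/2$ & fair bit & 0.600 & -- & 0.619 \\
Resetting & $\to 1$ & fair bit & 0.667 & -- & 0.715 \\
\bottomrule
\end{tabular}
\caption{Guaranteed expected outputs, with $\mu=1/2$ in all cases. The bound \eqref{eq:mmm} applies to tampering only and is not a function of $\mu$ and $\sigma^2$.}
\label{table}
\end{table}

\appendix

\section{Proofs of Lemmas~\ref{lm:tampering} and \ref{lm:resetting}}
\label{apd:criteria}

\emph{Tampering.} For fixed $y$, the function $x \mapsto (U(x)-U(y))/(x-y)^q$ is locally Lipschitz for $x>y$. By \eqref{eq:slope_T}, its derivative is nonpositive almost everywhere, so it is nonincreasing. Let $y<z$ and $\theta \in (0,1)$. Comparing its values at $x = y+\theta^{1/q}(z-y)$ and at $z$ gives
\[
(1-\theta)U(y)+\theta U(z) \leq U\bigl(y+\theta^{1-p}(z-y)\bigr).
\]
Since $\theta^{1-p} \leq p+(1-p)\theta$, the right-hand side is at most $U((1-p)\bar y+pz)$, where $\bar y = (1-\theta)y+\theta z$.

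Now let $Y$ be arbitrary, with mean $\bar y$. The laws on the support of $Y$ with mean $\bar y$ form a polytope with two equality constraints, so its vertices have at most two atoms. Under each vertex, the mean of $U$ is at most $U((1-p)\bar y+p\max Y)$. This has just been shown for two atoms, and it is trivial for one. Averaging over the vertices proves \eqref{eq:potential}.

\emph{Resetting.} Let $x=E[Y]$ and $d = E[(Y-x)^+] = E[(x-Y)^+]$. If $x \in \{0,1\}$, then $Y$ is constant and there is nothing to prove. Otherwise, convexity gives, for all $y \in [0,1]$,
\[
U(y) \leq U(x)+\frac{1-U(x)}{1-x}\,(y-x)^+ - \frac{U(x)}{x}\,(x-y)^+ .
\]
Taking expected values, and then using \eqref{eq:slope_R} and convexity once more, yields
\[
E[U(Y)] \leq U(x)+\frac{x-U(x)}{x(1-x)}\,d \leq U(x)+pd\,U'_+(x) \leq U(x+pd).
\]
The last expression is $U(\rho_\R(Y))$. \qed

\section{Proof of Lemma~\ref{lm:boolean}}
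\label{apd:boolean}

The stated properties of $\beta_\T$ are evident. For the scheme, let $\theta=v^q$, and let $f$ be the product of $n$ independent bits, each equal to $1$ with probability $\theta^{1/n}$. Its mean is $\theta$, and its value is
\[
\bigl(p+(1-p)\theta^{1/n}\bigr)^n \longrightarrow \theta^{1-p} = v \qquad (n \to \infty).
\]

For resetting, denote the integrand in \eqref{eq:beta} by $y(v,u)$. For $u \in (0,1)$, it is continuous in $v$, equals $0$ at $v=0$ and $1$ at $v=1$, and is less than $v$ in between. Its derivative
\[
\partial_v y = \frac{u^p}{(1-v+vu^p)^2}
\]
is positive and increasing in $v$. Integrating over $u$ gives the stated properties of $\beta_\R$. Furthermore, $p\,v(1-v)\,\partial_v y = u\,\partial_u y$. Integrating this identity by parts, with $y(v,1)=v$, gives \eqref{eq:ode}.

To construct the scheme, fix $\tilde v \in (v,1)$ with $\tilde v \leq v+\xi$. For $\varepsilon \in (0,1)$, let $n = \lceil \varepsilon^{-2} \rceil$ and
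\[
y_j = \frac{\tilde v\,(1-p\varepsilon)^j}{1-\tilde v+\tilde v\,(1-p\varepsilon)^j}, \qquad j \geq 0 .
\]
In step $j$, the scheme stops with output $1$ with probability $\varepsilon y_j$, stops with output $0$ with probability $\varepsilon(1-y_j)$, and continues otherwise. If it has not stopped after $n$ steps, the output is $0$.

The value after $j$ steps without stopping is at most $y_j$. This is clear for $j=n$. If it holds for $j$, then the value after step $j$ is dominated by a random variable that equals $1$, $0$ and $y_j$ with probabilities $\varepsilon y_j$, $\varepsilon(1-y_j)$ and $1-\varepsilon$. This variable has mean $y_j$. Hence the value before step $j$ is at most
\[
y_j+p\varepsilon\, y_j(1-y_j) \leq \frac{y_j}{1-p\varepsilon(1-y_j)} = y_{j-1}.
\]
In particular, $V \leq y_0 = \tilde v$.

The mean of the output is $E[y_J;\,J \leq n]$, where $J$ is geometric with parameter $\varepsilon$. As $\varepsilon \to 0$, the probability of $J>n$ vanishes, and $\varepsilon J$ converges in law to a standard exponential variable. Thus $(1-p\varepsilon)^J$ converges in law to the $p$th power of a uniform variable on $[0,1]$, and the mean tends to $\beta_\R(\tilde v) > \beta_\R(v)$. Fix $\varepsilon$ such that the mean exceeds $\beta_\R(v)$. A final step that turns the output $1$ into $0$ with a suitable probability makes the mean exactly $\beta_\R(v)$. This step is a graft and does not raise the value. \qed

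\section{Proof of Theorem~\ref{th:law}}
\label{apd:law}

Both inequalities are shown by induction on the number of atoms, in the notation of Definition~\ref{def:merge}. They are trivial for a point mass. Note that $v(\nu)=v(\nu')$ and that, by \eqref{eq:merge},
\begin{equation}
\frac{w_m}{t+w_m} = \Bigl(\frac{b-x_1}{x_m-x_1}\Bigr)^q .
\label{eq:balance}
\end{equation}

\emph{Upper bound.} By Lemma~\ref{lm:boolean}, \eqref{eq:rho} and \eqref{eq:balance}, there is a scheme with value at most $b+\xi$ whose output law is $(t\delta_{x_1}+w_m\delta_{x_m})/(t+w_m)$. Mix it with the constant $b$, giving it the weight $(t+w_m)/\nu'(\{b\})$. The mixture still has value at most $b+\xi$. Grafting it onto the output $b$ of any scheme with law $\nu'$ produces a scheme with law $\nu$. Since $\xi$ is arbitrary, $M_\T(\nu) \leq M_\T(\nu') \leq v(\nu)$.

\emph{Lower bound.} It is shown that for every $\nu$ there is a function $U$ on the convex hull of its support with the following properties:
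\begin{enumerate}
\item[(I)] $U$ is Lipschitz, its derivative is bounded below by a positive constant, and it satisfies \eqref{eq:slope_T};
\item[(II)] $U \leq \ell$ for an affine function $\ell$ with positive slope that agrees with $U$ at both end points;
\item[(III)] $\int U \dint\nu = U(v(\nu))$.
\end{enumerate}
By Lemmas~\ref{lm:score} and \ref{lm:tampering}, (I) and (III) imply $M_\T(\nu) \geq v(\nu)$.

For $\nu=\delta_b$, take $U(b)=0$ and $\ell(x)=x-b$; property (I) is vacuous. Now let $U$ and $\ell$ be given for $\nu'$, and let $s$ be the slope of $\ell$. The domain of $U$ is an interval $[a,b]$ with $x_1 \leq a \leq b$. Extend $U$ to $[x_1,x_m]$ by
\begin{equation}
U(x) =
\begin{cases}
\ell(x), & x_1 \leq x \leq a, \\[0.5ex]
\ell(x_1)+\bigl(\ell(b)-\ell(x_1)\bigr)\Bigl(\dfrac{x-x_1}{b-x_1}\Bigr)^q, & b \leq x \leq x_m .
\end{cases}
\label{eq:extension}
\end{equation}
The extension is continuous and Lipschitz, and its derivative on the new pieces is at least $s$.

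By \eqref{eq:balance} and \eqref{eq:extension}, $(t+w_m)U(b) = tU(x_1)+w_mU(x_m)$. Hence $\int U \dint\nu = \int U \dint\nu'$, which proves (III).

Let $W$ equal $\ell$ on $[x_1,b]$ and $U$ on $[b,x_m]$. It is convex, since both pieces are convex and the slope jumps from $s$ to $qs$ at $b$. By (II) for $\nu'$, one has $U \leq W$, with equality at $x_1$ and on $[b,x_m]$. Consequently, for every $x \in [b,x_m]$, the graph of $U$ over $[x_1,x]$ lies on or below its chord. The case $x=x_m$ proves (II).

It remains to check \eqref{eq:slope_T}. Write $D(y,x) = (U(x)-U(y))/(x-y)$.
\begin{itemize}
\item If $x>b$, the chord property gives $D(y,x) \geq D(x_1,x)$, and $D(x_1,x) = U'(x)/q$ by \eqref{eq:extension}.
\item If $a<x<b$ and $y \geq a$, the induction hypothesis applies.
\item If $a<x<b$ and $y<a$, then $D(y,x)$ is a weighted mean of $s$ and $D(a,x)$. By (II) for $\nu'$, $D(a,x) \leq s$. Hence $D(y,x) \geq D(a,x) \geq U'(x)/q$.
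\item If $x<a$, then $D(y,x) = s = U'(x)$.
\end{itemize}
This proves (I) and completes the induction. \qed

\section{Proof of Theorem~\ref{th:moments}}
\label{apd:moments}

\emph{First part.} Put
\[
g = \mu(1-\mu)-\sigma^2, \qquad \kappa(x) = \frac{x-\beta(x)}{x(1-x)} > 0 .
\]
The moment constraints are equivalent to $E[f]=\mu$ and $E[f(1-f)]=g$. The left-hand side of \eqref{eq:main} is
\begin{equation}
\beta(v)+g\kappa(v) = v-\kappa(v)\bigl(v(1-v)-g\bigr).
\label{eq:two_forms}
\end{equation}
It equals $\mu-\kappa(\mu)\sigma^2<\mu$ at $v=\mu$, and it is at least $\beta(v)$, which tends to $1$ as $v \to 1$. Hence \eqref{eq:main} has a solution $v \in (\mu,1)$. It is shown that every such solution equals $M(\mu,\sigma^2)$, which also proves uniqueness.

Since $v>\mu$, \eqref{eq:two_forms} implies that $\lambda = g/(v(1-v))$ lies in $[0,1)$. Mix the constant $v$, with weight $\lambda$, and the scheme of Lemma~\ref{lm:boolean}, with weight $1-\lambda$. The mixture has
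\[
E[f(1-f)] = g, \qquad E[f] = \beta(v)+\lambda(v-\beta(v)) = \mu,
\]
and its value is at most $v+\xi$. Therefore $M(\mu,\sigma^2) \leq v$.

For the converse, let $\kappa_0 = \kappa(v)$ and define
\begin{equation}
\psi(x) = x-\kappa_0\,x(1-x), \qquad U = \max\{\beta,\psi\}.
\label{eq:U}
\end{equation}
The function $U$ is continuous and convex, with $U(0)=0$, $U(1)=1$ and $U(v)=\beta(v)=\psi(v)$. It is positive on $(0,1]$ and hence strictly increasing. Every scheme with the given moments satisfies
\[
E[U(f)] \geq E[\psi(f)] = \mu-g\kappa_0 = \beta(v) = U(v).
\]
By Lemma~\ref{lm:score}, it suffices to show that $U$ is a potential. The following arguments do so for every $v \in (0,1)$.

For tampering with $p \leq 1/2$, one has $q \leq 2$, so that $v^q \geq v^2$ and $\kappa_0 \leq 1$. It follows that
\[
\frac{U(x)}{x^q} = \max\bigl\{1,\;(1-\kappa_0)x^{1-q}+\kappa_0x^{2-q}\bigr\}
\]
is a convex function of $\ln x$. It attains its minimum over $(0,1]$ at $x=1$ and is therefore nonincreasing. Thus $U'(x) \leq qU(x)/x$ almost everywhere. By convexity, $U(x)/x \leq (U(x)-U(y))/(x-y)$ for $0 \leq y<x$. Since $U$ is Lipschitz, Lemma~\ref{lm:tampering} applies.

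For resetting, \eqref{eq:ode} states that $\kappa = p\beta'$, so $\kappa$ is nondecreasing. Let $x \in (0,1)$. If $U(x)=\beta(x)$, then $U'_+(x) \geq \beta'(x)$, and \eqref{eq:slope_R} follows from \eqref{eq:ode}. If $U(x)=\psi(x)>\beta(x)$, then $\kappa(x)>\kappa_0$ and hence $x>v$. In this case
\[
\frac{x-U(x)}{x(1-x)} = \kappa_0 = p\beta'(v) \leq pU'_+(v) \leq pU'_+(x).
\]
So \eqref{eq:slope_R} holds everywhere, and Lemma~\ref{lm:resetting} applies.

\emph{Second part.} Let $q \geq 2$ and $z = (\mu^2+\sigma^2)/\mu \in (\mu,1]$. The function $x^q$ satisfies \eqref{eq:slope_T} by convexity. Lemma~\ref{lm:score} and Jensen's inequality, under the measure with density $f/\mu$, give
\[
V^q \geq E[f^q] = \mu\,E\Bigl[\frac f\mu\, f^{q-1}\Bigr] \geq \mu z^{q-1}.
\]
Thus $V \geq \mu^{1-p}z^p$, which is the right-hand side of \eqref{eq:large_p}. The law with mass $\mu/z$ at $z$ and the remaining mass at $0$ has the required moments. By Theorem~\ref{th:law}, its minimax value is $z(\mu/z)^{1-p} = \mu^{1-p}z^p$. \qed

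\section{Proof of Theorem~\ref{th:duality}}
\label{apd:duality}

By Lemma~\ref{lm:score}, the supremum is at most $M(\nu)$. For tampering, equality is attained by the potential of Appendix~\ref{apd:law}. For resetting, let $x_1<\dots<x_m$ be the atoms of $\nu$. Since $M_\R(\nu)$ is at least the mean of $\nu$, a number $v$ with $x_1<v<M_\R(\nu)$ can be chosen.

For $x \geq x_1$, let $K_x$ be the set of output laws of schemes that have outputs in $\{x_1,\ldots,x_m\}$ and value at most $x$. This set is nonempty, and it is convex by mixing. The law $\nu$ is not in the closure of $K_v$. Otherwise, since $\nu$ charges every $x_j$, one could write $\nu = (1-\varepsilon)\nu_1+\varepsilon\nu_2$ with $\nu_1 \in K_v$, a probability law $\nu_2$ and arbitrarily small $\varepsilon>0$. Mixing would then give a scheme with law $\nu$ and value at most $v+2\varepsilon$, contrary to the choice of $v$.

By separation, there is a function $\varphi$ on $\{x_1,\ldots,x_m\}$ such that
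\[
\int\varphi\dint\nu > W(v), \qquad \text{where} \quad W(x) = \sup_{\pi \in K_x} \int\varphi\dint\pi .
\]
The function $W$ is bounded and nondecreasing on $[x_1,\infty)$, and constant schemes show that $W(x_j) \geq \varphi(x_j)$. It also satisfies $E[W(Y)] \leq W(\rho_\R(Y))$ for all $Y \geq x_1$. To see this, draw $Y$ as an initial block and then run a scheme that nearly attains $W(Y)$; the combined scheme has value at most $\rho_\R(Y)$.

For $0<\varepsilon<v-x_1$ and $0<\lambda<\int\varphi\dint\nu-W(v)$, define
\[
U(x) = \lambda x+\frac1\varepsilon\int_0^\varepsilon W(x+s)\dint s .
\]
This function is continuous, and its difference quotients are at least $\lambda$. By \eqref{eq:rho}, it is a potential. Finally,
\[
\int U\dint\nu \geq \int\varphi\dint\nu > W(v)+\lambda \geq U(v-\varepsilon).
\]
Letting $\varepsilon \to 0$ and $v \to M_\R(\nu)$ proves \eqref{eq:duality}. \qed

\section{Proofs of Theorem~\ref{th:attack} and Corollary~\ref{col:efficient}}
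\label{apd:attack}

Let $k = \lceil \gamma^{-1}\eta^{-2} \rceil$ and $N = \lceil k\gamma^{-2}\eta^{-1} \rceil$. To estimate the score of a history, the attacker averages $U(f)$ over $N$ fresh random continuations and applies $U^{-1}$. Denote the result by $\hat\Phi$. An error of at least $\eta$ in the score requires an error of at least $\gamma$ in the average. By Chebyshev's inequality,
\begin{equation}
P\bigl(|\hat\Phi-\Phi| \geq \eta\bigr) \leq \frac{1}{4N\gamma^2} \leq \frac\eta k, \qquad \text{and hence} \qquad E|\hat\Phi-\Phi| \leq 2\eta.
\label{eq:estimate}
\end{equation}

When in control after the history $h$, the attacker draws $k$ candidates $X^{(1)},\ldots,X^{(k)}$ from $P_h$ and estimates the scores of the histories $hX^{(j)}$. A tampering attacker appends a candidate with the largest estimate. A resetting attacker, having been shown the block $X$, discards it if $\hat\Phi(hX)$ is below the average $A$ of the $k$ estimates. In total, $O(n^2kN) = O(n^2\gamma^{-4}\eta^{-5})$ queries are made.

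It suffices to show that, given $h$, the expected score after the next step is at least $\Phi(h)-5\eta$. Summing over the $n$ steps then proves the theorem, because the final score is $f$. Put $Y = \Phi(hX)$ with $X \sim P_h$.

\emph{Tampering.} Let $b$ be the largest value of $Y$ with $P(Y \geq b) \geq \gamma$, so that $P(Y>b)<\gamma$. With $\tilde Y = \min\{Y,b\}$,
\[
U(\Phi(h)) = E[U(Y)] < E[U(\tilde Y)]+\gamma \leq U(\rho_\T(\tilde Y))+\gamma .
\]
By the choice of $\gamma$, this implies
\[
\Phi(h) < \rho_\T(\tilde Y)+\eta \leq (1-p)E[Y]+pb+\eta .
\]
The probability that no candidate has a score of at least $b$ is at most $(1-\gamma)^k \leq \eta$. By \eqref{eq:estimate}, the probability that some estimate errs by $\eta$ or more is at most $\eta$. Outside these two events, the chosen candidate has a score of at least $b-2\eta$. Its expected score is therefore at least $b-4\eta$. The expected score after the step is thus at least $(1-p)E[Y]+p(b-4\eta) \geq \Phi(h)-5\eta$.

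\emph{Resetting.} Keeping the block yields the score $Y$, and discarding it yields the expected score $E[Y]$. If the attacker takes the worse of these options, then $\hat\Phi(hX)-A$ and $Y-E[Y]$ do not have the same sign. The loss relative to $\max\{Y,E[Y]\}$ is therefore at most
\[
|\hat\Phi(hX)-Y|+|A-E[Y]| .
\]
By \eqref{eq:estimate}, the first term has mean at most $2\eta$, and the second has mean at most $2\eta+1/(2\sqrt k) \leq 3\eta$. The expected score after the step is thus at least $\rho_\R(Y)-5\eta$, and $\rho_\R(Y) \geq \Phi(h)$ by Lemma~\ref{lm:score}. This proves Theorem~\ref{th:attack}.

\emph{The corollary.} The potentials in Appendix~\ref{apd:moments} are convex, vanish at $0$ and dominate $\beta$. Hence $U(y)-U(x) \geq U(y-x) \geq \beta(\eta)$ whenever $y-x \geq \eta$, and one can take $\gamma=\beta(\eta)$. This is polynomial in $\eta$, since $\beta_\T(\eta)=\eta^q$ and $\beta_\R(\eta) \geq \int_0^1 \eta u^p \dint u \geq \eta/2$.

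The moments enter only through the parameter $\kappa_0$ in \eqref{eq:U}, and not at all in the second part of Theorem~\ref{th:moments}. The parameter ranges over a subinterval of $[0,q]$; for resetting, this follows from $\beta_\R' \leq \int_0^1 u^{-p}\dint u = q$. Changing it by at most $\gamma$ changes $U$ uniformly by at most $\gamma/4$, and hence changes $\Phi(\emptyset)$ by less than $\eta$. An attacker who does not know the moments can therefore estimate $\Phi(\emptyset)$ on a grid of $O(q/\gamma)$ parameters and keep the best one. By \eqref{eq:estimate}, this costs $O(q\eta)$ in expectation, which is absorbed by rescaling $\xi$.

For a given law $\nu$ with at least two atoms, Theorem~\ref{th:duality} provides a potential that certifies $M(\nu)-\xi/2$. After scaling its range to $[0,1]$, its difference quotients are at least some $c>0$ that does not depend on the scheme. Theorem~\ref{th:attack}, with accuracy $\xi/2$ and $\gamma=\min\{1,c\eta\}$, gives the last assertion. \qed

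\begin{thebibliography}{99}

\bibitem{ACMPS}
P.~Austrin, K.-M. Chung, M.~Mahmoody, R.~Pass, and K.~Seth.
\newblock On the Impossibility of Cryptography with Tamperable Randomness.
\newblock In {\em Advances in Cryptology (CRYPTO)}, 2014.

\bibitem{BEG}
S.~Beigi, O.~Etesami, and A.~Gohari.
\newblock Deterministic Randomness Extraction from Generalized and Distributed Santha--Vazirani Sources.
\newblock {\em SIAM Journal on Computing}, 46(1):1--36, 2017.

\bibitem{BGZ}
I.~Bentov, A.~Gabizon, and D.~Zuckerman.
\newblock Bitcoin Beacon, 2016.
\newblock arXiv:1605.04559.

\bibitem{Burkholder}
D.~L. Burkholder.
\newblock Boundary Value Problems and Sharp Inequalities for Martingale Transforms.
\newblock {\em The Annals of Probability}, 12(3):647--702, 1984.

\bibitem{DS}
L.~E. Dubins and L.~J. Savage.
\newblock {\em How to Gamble If You Must: Inequalities for Stochastic Processes}.
\newblock McGraw-Hill, New York, 1965.

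\bibitem{HO}
I.~Haitner and E.~Omri.
\newblock Coin Flipping with Constant Bias Implies One-Way Functions.
\newblock {\em SIAM Journal on Computing}, 43(2):389--409, 2014.

\bibitem{KMM}
H.~A. Khorasgani, H.~K. Maji, and T.~Mukherjee.
\newblock Estimating Gaps in Martingales and Applications to Coin-Tossing: Constructions and Hardness.
\newblock In {\em Theory of Cryptography Conference (TCC)}, 2019.
\newblock arXiv:1907.01694.

\bibitem{MDM}
S.~Mahloujifar, D.~I. Diochnos, and M.~Mahmoody.
\newblock Learning under $p$-Tampering Attacks.
\newblock In {\em Algorithmic Learning Theory (ALT)}, 2018.
\newblock Full version: arXiv:1711.03707.

\bibitem{MM}
S.~Mahloujifar and M.~Mahmoody.
\newblock Blockwise $p$-Tampering Attacks on Cryptographic Primitives, Extractors, and Learners.
\newblock In {\em Theory of Cryptography Conference (TCC)}, 2017.

\bibitem{MMM}
S.~Mahloujifar, M.~Mahmoody, and A.~Mohammed.
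\newblock Universal Multi-Party Poisoning Attacks.
\newblock In {\em International Conference on Machine Learning (ICML)}, 2019.
\newblock Full version: arXiv:1809.03474.

\bibitem{Perkins}
E.~Perkins.
\newblock The Cereteli--Davis Solution to the $H^1$-Embedding Problem and an Optimal Embedding in Brownian Motion.
\newblock In {\em Seminar on Stochastic Processes, 1985}, pages 172--223. Birkh\"auser, Boston, 1986.

\bibitem{Ruszczynski}
A.~Ruszczy\'nski.
\newblock Risk-Averse Dynamic Programming for Markov Decision Processes.
\newblock {\em Mathematical Programming}, 125(2):235--261, 2010.

\bibitem{SV}
M.~Santha and U.~V. Vazirani.
\newblock Generating Quasi-Random Sequences from Semi-Random Sources.
\newblock {\em Journal of Computer and System Sciences}, 33(1):75--87, 1986.

\bibitem{Valiant}
L.~G. Valiant.
\newblock Learning Disjunctions of Conjunctions.
\newblock In {\em International Joint Conference on Artificial Intelligence (IJCAI)}, pages 560--566, 1985.

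\end{thebibliography}

\end{document}
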